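\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\mathop{\rm div}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Per}{\mathop{\rm Per}\nolimits}
\newcommand{\BB}{{\bf B}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\step}[2]{\medskip\noindent{\bf STEP #1.} #2\par\smallskip}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\sl #2}\par\smallskip\noindent{\sc Proof of the claim.} }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE Minimality of critical points of the Mumford-Shah functional
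in any dimension, and with triple junctions in the plane\par}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $u$ solve the Euler conditions for the Mumford-Shah functional, with a
discontinuity set which is either a smooth hypersurface of $\R^N$, $N\ge2$, or a
planar network of curves with triple junctions. We prove that $u$ minimizes the
functional, with quadratic growth, in a neighbourhood of a compact part $K$ of the
discontinuity set if and only if an explicit local quadratic form is positive on $K$.
All $SBV$ competitors are allowed. The condition always holds when $K$ is a point, and
in the plane it holds whenever $K$ contains no closed polygon. In particular, curved
triple junctions are minimizers in small domains. In domains of any size we show that
the positivity of the second variation is equivalent to a quantitative minimality
property among the functions close to $u$ in measure.
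\end{abstract}

\section{Introduction}

We look for sufficient conditions of minimality for the Mumford-Shah functional
\begin{equation}\label{ms}
F(v)=\int|\nabla v|^2\,dx+\Hh^{N-1}(S_v).
\end{equation}
Here $v$ is a special function of bounded variation on an open set
$\Om\subset\R^N$, $N\geq2$, with approximate gradient $\nabla v$ and discontinuity set
$S_v$ (see \cite{AFP}).

\begin{definition}
Let $u\in SBV_{loc}(\Om)$ have locally finite energy and let $U\Subset\Om$ be open. A
competitor in $U$ is a function $v\in SBV_{loc}(\Om)$ with locally finite energy such
that $v=u$ a.e.\ outside $U$. We call $u$ a Dirichlet minimizer in $U$ if
$F(v)-F(u)\ge0$ for every competitor in $U$, the energies being computed on any open set
$\Om'$ with $U\Subset\Om'\Subset\Om$.
\end{definition}
If $\partial U$ is Lipschitz, this implies minimality among the functions of $SBV(U)$
having the trace of $u$ on $\partial U$, which is the notion used in \cite{ABD,MM}.

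Where $\Gamma=S_u$ is smooth, let $\nu$ be a unit normal, $\BB=D_\Gamma\nu$ the second
fundamental form, and $u^+$, $u^-$ the traces of $u$, with $\nu$ pointing to the side of
$u^+$. The Euler conditions for (\ref{ms}) read as follows:
\begin{description}
\item[i)] $\Delta u=0$ in $\Om\setminus\Gamma$;
\item[ii)] $\partial_\nu u^\pm=0$ on $\Gamma$;
\item[iii)] ${\rm tr}\,\BB=|\nabla u^+|^2-|\nabla u^-|^2$ on $\Gamma$.
\end{description}
For $N=2$ we also allow triple junctions, where three arcs meet at angles of $2\pi/3$.
A solution with nowhere vanishing jump will be called a {\it regular critical point};
the precise assumptions are in Definition~\ref{reg}.

Mora and Morini \cite[Theorem 1.2]{MM} proved that, if $N=2$ and $\Gamma$ is a simple
analytic curve joining two boundary points, then every compact portion of $\Gamma$ has a
neighbourhood in which $u$ is a Dirichlet minimizer. Our purpose is to find the exact
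form of this theorem in every dimension, to extend it to triple junctions, and to make
it quantitative.

For a compact set $K\subset\Om$, let ${\cal V}(K)$ be the space of normal displacements
$\varphi\nu$ of $\Gamma$ such that $\varphi$ is of class $H^1$ on the smooth part of
$\Gamma$, $\varphi=0$ a.e.\ outside $K$, and at each junction the three values of
$\varphi$ are the normal components of a single vector. We put
\begin{equation}\label{J}
J(\varphi):=\int_\Gamma\big(|\nabla_\Gamma\varphi|^2+a\varphi^2\big)\,d\Hh^{N-1},\qquad
a:=2\,\BB\nabla u^+\!\cdot\nabla u^+-2\,\BB\nabla u^-\!\cdot\nabla u^--|\BB|^2,
\end{equation}
and we measure the distance of a competitor from $u$ by
$$\Lambda_0(v):=\int_\Om\min\{|v-u|,1\}\,dx,\qquad
\Lambda(v):=\Lambda_0(v)+\int_\Om|\nabla v-\nabla u|\,dx .$$

\begin{theorem}\label{main}
Let $u$ be a regular critical point in $\Om\subset\R^N$, $N\ge2$, and let $K$ be a
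compact subset of $\Gamma$. The following conditions are equivalent:
\begin{description}
\item[(A)] $J(\varphi)>0$ for every $\varphi\in{\cal V}(K)\setminus\{0\}$;
\item[(B)] there are an open neighbourhood $U\Subset\Om$ of $K$ and $c>0$ such that
every competitor $v$ in $U$ satisfies
\begin{equation}\label{growth}
F(v)-F(u)\ \ge\ c\,\Lambda(v)^2 .
\end{equation}
\end{description}
They imply
\begin{description}
\item[(C)] $u$ is a Dirichlet minimizer in some open neighbourhood of $K$.
\end{description}
If $K$ contains no junction, the three conditions are equivalent.
\end{theorem}

\begin{cor}\label{cor}
Condition {\rm (B)} holds, so that $u$ is the unique Dirichlet minimizer in a
neighbourhood of $K$, in each of the following cases:
\begin{enumerate}
\item $N\ge2$ and $K$ is a point of $\Gamma$;
\item $N=2$ and $K$ is a compact subset of $\Gamma$ which contains no closed polygon
with straight sides.
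\end{enumerate}
\end{cor}

The second case contains the theorem of \cite{MM}. It also contains the theorem of Mora
\cite{M} on the triple junction, where the three arcs are segments and $u$ is $C^2$ up
to the vertex. The singularity $r^{3/2}\cos\frac32\theta$ is not covered in \cite{M},
and the case of curved arcs is stated there as an open problem; both are settled by
Corollary~\ref{cor}. The form $J$ comes from the second variation computed by Cagnetti,
Mora, and Morini \cite{CMM}. They work in any dimension, but obtain minimality only with
respect to $C^2$-small deformations of the smooth part of $\Gamma$.

In a large domain one can expect a local condition to give minimality only among
competitors close to $u$. We require closeness in a very weak sense.

\begin{definition}
We call $u$ a quadratic local minimizer in $U$ if there are $c,\eta>0$ such that
{\rm (\ref{growth})} holds for every competitor $v$ in $U$ with $\Lambda_0(v)<\eta$.
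\end{definition}
This property implies isolated local minimality in $L^1$, as well as the
graph-minimality of \cite{MM}. To characterize it, let ${\cal W}(K)$ be the space of the
functions $w\in H^1(\Om\setminus\Gamma)$ which vanish a.e.\ outside $K$, and let
\begin{equation}\label{Q}
Q(w,\varphi):=\int_\Om|\nabla w|^2dx+\frac12J(\varphi)
+2\int_\Gamma\big(w^+\dive_\Gamma(\varphi\nabla u^+)-w^-\dive_\Gamma(\varphi\nabla u^-)\big)\,d\Hh^{N-1}.
\end{equation}
By minimizing $2Q$ with respect to $w$ one obtains the second variation of \cite{CMM}.

\begin{theorem}\label{second}
Let $u$ be a regular critical point in $\Om\subset\R^N$, $N\geq 2$, and let $K$ be any
compact subset of $\Om$. Then $u$ is a quadratic local minimizer in some open
neighbourhood of $K$ if and only if $Q(w,\varphi)>0$ for every nonzero
$(w,\varphi)\in{\cal W}(K)\times{\cal V}(K)$.
\end{theorem}

The closest earlier result is due to Bonacini and Morini \cite{BM}. For a smooth curve
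in the plane, they show that a positive second variation gives isolated local minimality
in $L^1$, and they also obtain minimality in thin tubular neighbourhoods. Their curve
ends on a Neumann part of the boundary, while we consider only the Dirichlet problem.
The extension to triple junctions is proposed in \cite{BM} as a problem, and Cristoferi
\cite{C} treated small diffeomorphic deformations of a junction. To our knowledge,
minimality among $SBV$ competitors under these hypotheses is new for $N\ge3$ and for
curved junctions, and (\ref{growth}) is new even for a smooth planar curve. We do not
treat crack-tips, nor singular sets in dimension $N\geq 3$.

The proofs in \cite{MM,M} construct calibrations in the sense of \cite{ABD}, and the
proof in \cite{BM} rests on the regularity theory for quasi-minimizers. We use neither.
We remove a small set from the domain of an arbitrary competitor, so that on the rest it
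is uniformly close to one of the branches of $u$. We then expand the energy, divide by a
suitable excess, and recover $Q$ in the limit using only compactness in $BV$. Several
ingredients have a history. The removal is in the spirit of the truncation of De Giorgi,
Carriero, and Leaci \cite{DCL}. The fields $\xi_i$ below are modelled on the paired
calibrations of Lawlor and Morgan \cite{LM}. Their use for curved networks, and the idea
of combining the resulting tilt excess with slicing, come from the work of Fischer,
Hensel, Laux, and Simon on partitions \cite{FHLS1,FHLS2}.

Section~2 contains the assumptions and the construction of some auxiliary fields.
Theorem~\ref{main} is proved in Section~3. In Section~4 we prove Theorem~\ref{second}
and Corollary~\ref{cor}, and give some examples.

\section{Preliminary results}

We write $\Hh$ for $\Hh^{N-1}$ and $|E|$ for the Lebesgue measure of $E$, and we omit
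the measure in volume and surface integrals. The reduced boundary and the perimeter of
$E$ are $\partial^*E$ and $\Per(E)$. Inclusions are understood up to null sets. In the
plane, $\perp$ is the rotation by $\pi/2$.

\begin{definition}\label{reg}
Let $\Gamma$ be closed in $\Om$, and let $P\subset\Gamma$ be locally finite in $\Om$,
with $P=\emptyset$ if $N\ge3$. Assume that $\Gamma\setminus P$ is an embedded $C^\infty$
hypersurface, and that near each $p\in P$ the set $\Gamma$ consists of three arcs, of
class $C^3$ up to their common endpoint $p$, meeting at angles of $2\pi/3$. Call
chambers the components $\Om_i$ of $\Om\setminus\Gamma$, and assume that at each point
of $\Gamma\setminus P$ the two sides of $\Gamma$ lie in different chambers. A function
$u$ is a regular critical point with discontinuity set $\Gamma$ if
\begin{itemize}
\item each $u|_{\Om_i}$ is $C^1$ on $\overline{\Om}_i\cap\Om$ and $C^\infty$ on
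$(\overline{\Om}_i\cap\Om)\setminus P$;
\item at each point of $\Gamma$ the two or three traces of $u$ are pairwise different;
\item {\rm i)} holds, and {\rm ii)}, {\rm iii)} hold on $\Gamma\setminus P$.
\end{itemize}
\end{definition}
The assumption on the chambers is no restriction in Theorem~\ref{main} when
$P=\emptyset$. Indeed, the sign of the jump orients $\Gamma$, and we can replace $\Om$ by
a tubular neighbourhood of $\Gamma$. The assumption also holds in a small disc around a
junction.

For $i\ne j$ let $\Gamma_{ij}:=(\partial\Om_i\cap\partial\Om_j\cap\Om)\setminus P$, let
$\nu_{ij}$ be its unit normal pointing into $\Om_i$, and let $d_{ij}$ be the signed
distance from $\Gamma_{ij}$, with $\nabla d_{ij}=\nu_{ij}$ on $\Gamma_{ij}$. Near a
junction, $d_{ij}$ denotes the signed distance from a $C^3$ prolongation of the arc. We
set
$$\rho_i:=\dist(\cdot,\Om_i),\qquad \rho_{ij}:=\dist(\cdot,\Gamma_{ij}).$$
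An element of ${\cal V}(K)$ is written on $\Gamma_{ij}$ as $\varphi_{ij}\nu_{ij}$, so
that $\varphi_{ji}=-\varphi_{ij}$. At a junction $p$ of $\Om_1,\Om_2,\Om_3$ the condition
in the definition of ${\cal V}(K)$ becomes
\begin{equation}\label{kirch}
\varphi_{12}(p)+\varphi_{23}(p)+\varphi_{31}(p)=0 .
\end{equation}

Besides the coarea formula, the chain rule, and the Sobolev, isoperimetric, and
compactness theorems in $BV$, we use two facts from \cite{AFP}.
\begin{itemize}
\item Given a finite partition into sets of finite perimeter, $\Hh$-a.e.\ point either
has density one for one of the sets or lies on the reduced boundary of exactly two of
them \cite[Theorem 4.17]{AFP}.
\item The restriction of an $SBV$ function to almost every line with a given direction
is $SBV$. Its derivative, its jump points, and its one-sided limits are those induced by
the approximate gradient, the jump set, and the traces of the function
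\cite[Theorems 3.107 and 3.108]{AFP}. By a change of variables, the same is true for the
coordinate lines of a chart.
\end{itemize}

From now on an open set $\Om'\Subset\Om$ is fixed, $F$ is computed on $\Om'$, and the
indices run over the finitely many chambers whose closures meet $\overline{\Om'}$.
Constants may depend on $u$ and $\Om'$.

\begin{lemma}\label{fields}
There exist $u_i\in C^1(\Om)$, $\sigma_i\in C^0(\Om;\R^N)\cap C^1(\Om\setminus P;\R^N)$,
and $\xi_i\in C^{1,1}_{loc}(\Om;\R^N)$, with $u_i=u$ and $\sigma_i=\nabla u$ in $\Om_i$,
and there exists $\e_0\in(0,1)$, such that the following properties hold, where
$\xi_{ij}:=\xi_i-\xi_j$ and $f_i:=|\nabla u_i|^2-\dive\xi_i$.
\begin{description}
\item[(a)] $|\xi_i|\le1/\sqrt3$, and $\xi_{ij}=\nabla d_{ij}$ in a neighbourhood of
$\Gamma_{ij}$. At the points of $\Om'$ where $\rho_i,\rho_j\le\e_0$, $i\neq j$, we have
$$|u_i-u_j|>2\e_0,\qquad \rho_{ij}\le C(\rho_i+\rho_j),\qquad|\xi_{ij}|=1,\qquad
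\xi_i\cdot\xi_{ij}=\tfrac12 .$$
\item[(b)] $f_i$ is locally Lipschitz. The function $f_i-f_j$ is $C^1$ near
$\Gamma_{ij}$, and on $\Gamma_{ij}$ it satisfies $f_i-f_j=0$ and
$\partial_{\nu_{ij}}(f_i-f_j)=-a$.
\item[(c)] In $\Om'$ we have $|\dive\sigma_i|+|\nabla u_i-\sigma_i|^2\le C\rho_i$, and
$|\nabla u_i-\sigma_i|\le C_r\rho_i$ at distance at least $r$ from $P$.
\item[(d)] Near each $p\in P$ we have $|\sigma_i|\le C|x-p|^{1/2}$ and
$|D\sigma_i|\le C|x-p|^{-1/2}$.
\end{description}
\end{lemma}

\pf Let $\tilde u_i$ be a smooth extension of $u|_{\Om_i}$ to $\Om\setminus P$, vanishing
near the junctions which are not on $\partial\Om_i$. If $P=\emptyset$, we take
$u_i=\tilde u_i$ and $\sigma_i=\nabla\tilde u_i$.

Suppose that $p=0$ is a junction on $\partial \Om_i$. By ii), the three traces of
$\nabla u$ vanish at $0$, and by iii) so do the three curvatures. Use a complex variable
$z$ such that the positive real axis bisects $\Om_i$. An arc of $\partial\Om_i$,
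parameterized by arc-length, has the form $z(s)=s\,m(s)$ with $m\in C^2$, $|m(0)|=1$,
and $m'(0)=0$. If $\kappa$ is its curvature, its image under $z\mapsto z^{3/2}$ has
curvature
$$\tfrac23\,|s\,m(s)|^{-1/2}\big(\kappa(s)+\tfrac12{\rm Im}\,(m'(s)/m(s))\big).$$
The last factor is $C^1$ and vanishes at $0$. So this curvature vanishes at $0$ and is
$\frac12$-H\"older in $s$, hence $\frac13$-H\"older in the new arc-length. Thus the image
of $\Om_i$ is a $C^{2,1/3}$ domain near $0$, in which the transformed function is a weak
solution of the homogeneous Neumann problem. By Schauder theory, this function and its
harmonic conjugate are $C^2$ up to the boundary.

We subtract their values at $0$, extend them as $C^2$ functions, and return to the
variable $z$. We then multiply by a smooth function of $\arg z$ equal to $1$ for
$|\arg z|\le2\pi/5$ and to $0$ for $|\arg z|\ge\pi/2$. After restoring the constant we
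have functions $\hat u_i$, $\psi_i$, of class $C^2$ off the origin, such that
$\hat u_i=u$ and $\nabla^\perp\psi_i=\nabla u$ in $\Om_i$ near $0$, and
$$|D^k\hat u_i|+|D^k\psi_i|\le C|x|^{3/2-k},\qquad k=1,2 .$$
With a cut-off function $\zeta$ equal to $1$ near $0$, we put
$$u_i:=\zeta\hat u_i+(1-\zeta)\tilde u_i,\qquad
\sigma_i:=\zeta\nabla^\perp\psi_i+(1-\zeta)\nabla\tilde u_i ,$$
and we do the same at every junction on $\partial\Om_i$. Then (d) holds, and
$|\nabla u_i|^2$ and the distributional divergence $\dive\sigma_i$ are locally Lipschitz.
The field $\nabla u_i-\sigma_i$ is locally $\frac12$-H\"older in $\Om$ and locally
Lipschitz off $P$. Since $\dive\sigma_i$ and $\nabla u_i-\sigma_i$ vanish on $\Om_i$, (c)
follows.

We now define $\xi_i$, first near a junction $p=0$. Let $e_i$ be the vector of length
$1/\sqrt3$ which bisects $\Om_i$, so that $e_i-e_j=\nu_{ij}(0)$. Write
$\nabla d_{ij}={\cal R}_{\theta_{ij}}\nu_{ij}(0)$, where ${\cal R}_\theta$ is the rotation by
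$\theta$. The function $\theta_{ij}$ is $C^2$, and it vanishes at $0$ together with its
gradient because the curvature does. Let $\zeta_{12},\zeta_{23},\zeta_{31}$ be a smooth
partition of unity depending only on $\arg z$, with $\zeta_{ij}=1$ in a cone around the
tangent half-line to $\Gamma_{ij}$. Then $\theta:=\sum\zeta_{ij}\theta_{ij}$ is $C^{1,1}$,
and we set $\xi_i:={\cal R}_\theta e_i$. In the cone around $\Gamma_{ij}$ this gives
\begin{equation}\label{beta}
\xi_i=\tfrac12\nabla d_{ij}+\beta\,\nabla^\perp d_{ij},\qquad
\xi_j=-\tfrac12\nabla d_{ij}+\beta\,\nabla^\perp d_{ij},
\end{equation}
with $\beta=\pm1/(2\sqrt3)$. Along the rest of $\Gamma_{ij}$ we use (\ref{beta}) as a
definition, with a smooth $\beta$ which interpolates these constants and satisfies
$|\beta|\le1/(2\sqrt3)$. If $P=\emptyset$, the terms with $\beta$ are omitted. Now $\xi_i$
is defined near $\partial\Om_i\cap\Om$, and we multiply it by a cut-off function equal to
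$1$ on a smaller neighbourhood.

Property (a) follows from the construction, the local structure of $\Gamma$, and
compactness. Near $\Gamma_{ij}$ we have
$f_i-f_j=|\nabla u_i|^2-|\nabla u_j|^2-\Delta d_{ij}$, which vanishes on $\Gamma_{ij}$ by
iii). Tangential differentiation of ii) gives
$\partial_\nu|\nabla u^\pm|^2=-2\BB\nabla u^\pm\cdot\nabla u^\pm$, while
$\partial_\nu\Delta d_{ij}=-|\BB|^2$ for $\nu=\nu_{ij}$. This proves (b). \qed

By (d), near a junction $D^2u^\pm$ belongs to $L^{3/2}(\Gamma)$, while traces of $H^1$
functions belong to $L^3(\Gamma)$. Hence $Q$ is well defined and continuous on
${\cal W}(K)\times{\cal V}(K)$ for the $H^1$ norms.

\section{Proof of Theorem \ref{main}}

The preparatory results of this section do not require $K\subset\Gamma$, and they will be
used again in Section~4.

Let $v$ be a competitor equal to $u$ outside a compact set $K\subset\Om'$, and let
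$0<\e\le\e_0$. An {\it $\e$-decomposition} of $v$ in $K$ is a partition of $\Om'$ into
sets $A$, $E_i$ of finite perimeter in $\Om'$, with $E_i=\Om_i$ in $\Om'\setminus K$, such
that
\begin{gather}
|v-u_i|+\rho_i\le\e\quad\hbox{a.e.\ in }E_i,\label{dec1}\\
|A|\le\e\Per(A),\qquad
\Hh(\partial^*A\setminus S_v)\le\e\Big(\Per(A)+\int_A|\nabla v|^2\Big).\label{dec2}
\end{gather}

\begin{lemma}\label{cut}
For every $\e\in(0,\e_0]$ and $M>0$ there is $\eta>0$ such that every $v$ as above with
$F(v)\le M$ and $\Lambda_0(v)<\eta$ has an $\e$-decomposition in $K$.
\end{lemma}

\pf Let $g_i:=|v-u_i|+\rho_i$ and $g:=\min_ig_i$. Then $g\in SBV(\Om')$,
$S_g\subset S_v$, $|\nabla g|\le|\nabla v|+C$, and $g\le|v-u|$. For a.e.\
$s\in(\e/2,\e)$ the sets $A_s:=\{g>s\}$ and $E_i:=\{g_i\le s\}$ have finite perimeter.
They are disjoint by Lemma~\ref{fields}(a), and they have all the required properties
except possibly (\ref{dec2}). Put
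$$m(s):=|A_s|,\qquad e(s):=\int_{A_s}(1+|\nabla v|^2),\qquad
p(s):=\Hh(\partial^*A_s\setminus S_v),\qquad z:=e+m^{\frac{N-1}N}.$$
On $[\e/2,\e]$ we have $m\le m_0:=2\eta/\e$. If $\eta$ is small, the isoperimetric
inequality gives the first part of (\ref{dec2}), and also
$z(s)\le C_N(\Per(A_s)+\int_{A_s}|\nabla v|^2)$. So it is enough to show that
$p\le\e z/C_N$ on a subset of $(\e/2,\e)$ of positive measure.

Suppose that $p>\e z/C_N$ a.e.; in particular $m>0$ on $(\e/2,\e)$. At the points of
$\partial^*A_s\setminus S_v$ the approximate limit of $g$ is $s$. Hence the coarea formula
gives
$$\int_{s_1}^{s_2}p\,ds\le\int_{\{s_1<g\le s_2\}}|\nabla g|
\le C\,(m(s_1)-m(s_2))^{1/2}(e(s_1)-e(s_2))^{1/2},$$
so that $p^2\le C|m'||e'|$ a.e. Let $\gamma:=\frac1{4(N-1)}$. Since
$m^{1/(4N)}\le z^\gamma$, we obtain
$$-z'=|e'|+\tfrac{N-1}N\,m^{-1/N}|m'|\ge c\,m^{-1/(2N)}p
\ge c\,\e\,m_0^{-1/(4N)}z^{1-\gamma}\quad\hbox{a.e.}$$
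As $z^\gamma$ is nonincreasing, integration yields
$z(\e/2)^\gamma\ge c\,\e^2m_0^{-1/(4N)}$. The left-hand side is bounded in terms of $M$
and $|\Om'|$, so this is impossible for small $\eta$. \qed

Given an $\e$-decomposition, let $n_i$ be the inner normal to $E_i$, and set
$$I_{ij}:=\partial^*E_i\cap\partial^*E_j\cap\Om',\qquad I_i:=\bigcup_{j\ne i}I_{ij},\qquad
I:=\bigcup_iI_i,\qquad R:=\big((S_v\cap\Om')\cup\partial^*A\big)\setminus I .$$
By (\ref{dec1}) and Lemma~\ref{fields}(a), we have $I\subset S_v$, and $\rho_{ij}\le C\e$
both on $I_{ij}$ and on $E_i\cap\Om_j$. Moreover $\partial^*A\subset R$. The function
$$w_i:=(v-u_i)1_{E_i}$$
is $SBV$, vanishes outside $K$, satisfies $|w_i|\le\e$, and jumps only on $I_i\cup R$. On
$I_i$, a function vanishing outside $E_i$ always stands for its trace from $E_i$. We define
\begin{align*}
G&:=\sum_i\int|\nabla w_i|^2+\frac12\sum_{i<j}\int_{I_{ij}}|n_i-\xi_{ij}|^2,&
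X&:=\Hh(R)+\int_A|\nabla v|^2,\\
Y&:=\sum_i\int w_i^2+\sum_i\int_{E_i}\rho_i,& {\cal E}&:=G+X+Y.
\end{align*}
We call ${\cal E}$ the excess. Finally, let $L:=L_1+L_2+L_3$, where
$$L_1:=\sum_{i\ne j}\int_{E_i\cap\Om_j}(f_i-f_j),\qquad
L_2:=-2\sum_{i\ne j}\int_{I_{ij}}w_i\,\sigma_i\cdot n_i,\qquad
L_3:=2\sum_i\int(\nabla u_i-\sigma_i)\cdot\nabla w_i .$$

\begin{lemma}\label{expand}
For every $\e$-decomposition we have
\begin{gather}
F(v)-F(u)\ge G+\tfrac13X+L-C\e\,{\cal E},\label{lower}\\
\Lambda(v)\le C({\cal E}^{1/2}+{\cal E}).\label{dist}
\end{gather}
If $X=0$, then $|F(v)-F(u)-G-L|\le C\e\,{\cal E}$.
\end{lemma}

\pf The function $\chi_i:=1_{E_i}-1_{\Om_i}$, considered on $\Om'$, has compact support.
We sum the identities $\int\xi_i\cdot dD\chi_i=-\int\chi_i\dive\xi_i$, using
$\xi_{ij}=\nu_{ij}$ on $\Gamma_{ij}$ and
$\xi_{ij}\cdot n_i=1-\frac12|n_i-\xi_{ij}|^2$ on $I_{ij}$. The result is
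$$\Hh(I)-\Hh(\Gamma\cap\Om')=\frac12\sum_{i<j}\int_{I_{ij}}|n_i-\xi_{ij}|^2
-\sum_i\int\chi_i\dive\xi_i-\sum_i\int_{\partial^*E_i\cap\partial^*A}\xi_i\cdot n_i .$$
The last sum is at most $\Hh(R)/\sqrt3$ in absolute value. Moreover,
\begin{gather*}
\Hh(S_v\cap\Om')=\Hh(I)+\Hh(R)-\Hh(\partial^*A\setminus S_v),\\
\int_{\Om'}(|\nabla v|^2-|\nabla u|^2)=\int_A|\nabla v|^2
+\sum_i\int\big(\chi_i|\nabla u_i|^2+|\nabla w_i|^2+2\nabla u_i\cdot\nabla w_i\big),
\end{gather*}
and $\sum_i\int\chi_if_i=L_1+O(|A|)$. From
$\int\sigma_i\cdot dDw_i=-\int w_i\dive\sigma_i$, the bound $|w_i|\le\e$, and
Lemma~\ref{fields}(c), we get
$$\Big|\int\sigma_i\cdot\nabla w_i+\int_{I_i}w_i\,\sigma_i\cdot n_i\Big|
\le C\e\Big(\Hh(R)+\int_{E_i}\rho_i\Big).$$
We add these relations and use (\ref{dec2}) and $1-1/\sqrt3>1/3$. This gives
(\ref{lower}) and the last assertion.

For every $t>0$ we have
$|E_i\setminus\Om_i|\le|\{0<\rho_i\le t\}\cap\Om'|+Y/t\le Ct+Y/t$, and so
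$|E_i\setminus\Om_i|\le CY^{1/2}$. Since
$$\Lambda(v)\le C|A|+\int_A|\nabla v|+C\sum_i|E_i\setminus\Om_i|
+\sum_i\int(|w_i|+|\nabla w_i|),$$
(\ref{dist}) follows from H\"older's inequality. \qed

The next proposition is the core of the argument.

\begin{prop}\label{compact}
Let $K_k\subset\Om'$ be a nonincreasing sequence of compact sets with intersection $K$.
For every $k$ let $v_k$ have an $\e_k$-decomposition in $K_k$ with
${\cal E}_k\le C\delta_k^2$, where $\e_k$ and $\delta_k$ are positive and tend to $0$. Then
there is $(w,\varphi)\in{\cal W}(K)\times{\cal V}(K)$ such that, along a subsequence,
\begin{gather}
\liminf_k\frac{G_k}{\delta_k^2}\ge G_0:=\int_\Om|\nabla w|^2
+\frac12\int_\Gamma|\nabla_\Gamma\varphi|^2,\label{c1}\\
\frac{L_k}{\delta_k^2}\to Q(w,\varphi)-G_0,\qquad
\frac{Y_k}{\delta_k^2}\to\int_\Om w^2+\frac12\int_\Gamma\varphi^2 .\label{c2}
\end{gather}
\end{prop}

\pf We omit the index $k$ and pass to subsequences without mention. The exceptional set
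$$Z:=R\cup\bigcup_{i<j}\{x\in I_{ij}:|n_i-\xi_{ij}|>1/2\}$$
satisfies $\Hh(Z)\le C\delta^2$.

\step1{A trace inequality.}
\noindent Let $b\ge0$ be a bounded $SBV$ function with compact support in $\Om'$, which
vanishes outside $E_i$ and jumps only on $I_i\cup R$. We claim that
\begin{equation}\label{trace}
\int_{I_i}b\le C\int(b+|\nabla b|)+C\|b\|_\infty\,\delta^2 .
\end{equation}
Indeed, the identity $\int\xi_i\cdot dDb=-\int b\dive\xi_i$ bounds
$\int_{I_i}b\,\xi_i\cdot n_i$ by the right-hand side, and on $I_{ij}$ we have
$\xi_i\cdot n_i\ge\frac12-|n_i-\xi_{ij}|\ge\frac14-|n_i-\xi_{ij}|^2$.

Taking $b=w_i^2$ and $b=\rho_i^21_{E_i}$, and recalling Lemma~\ref{fields}(a), we find
\begin{equation}\label{tr2}
\int_{I_i}w_i^2\le C\delta^2,\qquad\int_{I_{ij}}\rho_{ij}^2\le C\delta^2 .
\end{equation}

\step2{The limit $w$.}
\noindent By (\ref{tr2}), the total variation of $w_i^2$ is at most
$2\int|w_i||\nabla w_i|+C\delta^2+\e^2\Hh(R)\le C\delta^2$. The Sobolev inequality gives
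\begin{equation}\label{sob}
\|w_i\|_{L^{2N/(N-1)}}\le C\delta .
\end{equation}
On a compact subset of $\Om_i\cap\Om'$, for large $k$, the function $w_i/\delta$ jumps only
on $R$, and the jump part of its derivative has mass at most $C\e\delta$. On a compact set
disjoint from $\overline\Om_i$ it eventually vanishes. By compactness in $BV$ and
(\ref{sob}), there is $w\in{\cal W}(K)$ such that
\begin{equation}\label{wconv}
w_i/\delta\to w1_{\Om_i}\ \hbox{ strongly in }L^2,\qquad
\nabla w_i/\delta\rightharpoonup\nabla w\,1_{\Om_i}\ \hbox{ weakly in }L^2 .
\end{equation}

\step3{The limit $\varphi$ on the smooth part of $\Gamma$.}
\noindent Let $\Sigma\Subset\Gamma_{ij}\cap\Om'$ be relatively open, with smooth (possibly
empty) boundary, and let $\nu=\nu_{ij}$. Consider the tube
$T:=\{y+t\nu(y):y\in\Sigma,\ |t|<t_0\}$. If $t_0$ is small, then $T\Subset\Om'$,
$\xi_{ij}=\nu(y)$ in $T$, and for large $k$ the tube is covered by $A$, $E_i$, and $E_j$.
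Moreover, in $T$ we have $E_i\subset\{t\ge-\e\}$ and $E_j\subset\{t\le\e\}$.

We slice $T$ along the normal segments. On almost every segment which misses $Z$, the
function $1_A$ is constant and $1_{E_i}$ can only jump upwards. Let $\Sigma^g$ be the set
of those $y$ whose segment misses $Z$ and carries a jump of $1_{E_i}$, necessarily unique.
Let $I^g$ be the part of $I_{ij}\cap T$ which lies over $\Sigma^g$.

\claim1{$\Hh(\Sigma\setminus\Sigma^g)+\Hh((I_{ij}\cap T)\setminus I^g)\le C\delta^2$.}
The projection of $Z\cap T$ has measure at most $C\delta^2$. If $1_{E_i}$ has no jump on a
segment, it vanishes there, and so the part $\{\e<t<t_0\}$ of the segment lies in $A$.
These segments project onto a set of measure at most $C|A|\le C\delta^2$. This bounds the
first term. On any segment the number of upward jumps of $1_{E_i}$ exceeds that of the
downward jumps by at most one, and the latter belong to $Z$. Since $n_i\cdot\nu\ge\frac12$
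on $I_{ij}\setminus Z$, the area formula bounds the second term by
$C\Hh(\Sigma\setminus\Sigma^g)+C\Hh(Z)$.

\medskip
For $y\in\Sigma$ put
$$h(y):=2\e-\int_{-2\e}^{2\e}1_{E_i}(y+t\nu(y))\,dt .$$
Then $|h|\le2\e$. For $y\in\Sigma^g$ the segment lies in $E_j$ for $t<h(y)$ and in $E_i$ for
$t>h(y)$, so $I^g$ is parameterized by $x(y):=y+h(y)\nu(y)$. Its area element is
$\det({\rm Id}+h\BB)/(n_i\cdot\nu)$, which is bounded and tends to $1$ in measure. For
$y\in\Sigma^g$, let $\tau(y)$ be the component of $n_i(x(y))/\delta$ orthogonal to $\nu(y)$,
and let $\omega(y):=w_i(x(y))/\delta$. We extend $\tau$ and $\omega$ by $0$ to $\Sigma$. By
the bound on $G$, by (\ref{tr2}), and by Claim~1, both $\tau$ and $h/\delta$ are bounded in
$L^2(\Sigma)$.

\claim2{There is $\varphi\in H^1(\Sigma)$ such that $h/\delta\to\varphi$ and $\omega\to w^+$
strongly in $L^2(\Sigma)$, and $\tau\rightharpoonup-\nabla_\Gamma\varphi$ weakly in
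$L^2(\Sigma)$.}
Given a tangent field $V$ of class $C^1_c(\Sigma)$, define
$\tilde V(y+t\nu):=({\rm Id}+t\BB)V(y)/\det({\rm Id}+t\BB)$. Then $\tilde V\cdot\nu=0$ and
$\dive\tilde V=\dive_\Gamma V/\det({\rm Id}+t\BB)$. The divergence theorem on
$E_i\cap\{|t|<2\e\}$ and Claim~1 give
\begin{align*}
\int_\Sigma h\dive_\Gamma V=\int_{\partial^*E_i\cap\{|t|<2\e\}}\tilde V\cdot n_i
&=\delta\int_{\Sigma^g}\frac{({\rm Id}+h\BB)V\cdot\tau}{n_i\cdot\nu}+O(\delta^2\|V\|_\infty)\\
&=\delta\int_\Sigma V\cdot\tau+O(\delta^2\|V\|_\infty).
\end{align*}
In the last line we used $\|h\|_{L^2}\le C\delta$ and $1-n_i\cdot\nu\le\delta|\tau|$. Thus
the derivative of $h/\delta$ is $-\tau$ plus a measure of mass $O(\delta)$. By the chain rule,
$$|D(h^2/\delta^2)|(\Sigma)\le2\int_\Sigma|h/\delta|\,|\tau|+C\,\frac\e\delta\,\delta\le C .$$
So both $h/\delta$ and its square are precompact in $L^1(\Sigma)$. The assertions on $h$ and
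$\tau$ follow.

For a.e.\ $y\in\Sigma^g$ the slice of $w_i$ is absolutely continuous on $(h(y),t_0)$. Hence,
for fixed $s\in(0,t_0/2)$ and large $k$,
$$\int_{\Sigma^g}\Big|\omega(y)-\frac1{s\delta}\int_s^{2s}w_i(y+t\nu)\,dt\Big|^2
\le\frac{Cs}{\delta^2}\int|\nabla w_i|^2\le Cs .$$
By (\ref{wconv}), these averages converge in $L^2(\Sigma)$ to the corresponding averages of
$w$, which tend to $w^+$ as $s\to0$. Since $\Hh(\Sigma\setminus\Sigma^g)\to0$, we conclude
that $\omega\to w^+$.

\medskip
We now compute the limits in $T$. By Claim~2,
\begin{equation}\label{t1}
\liminf\delta^{-2}\int_{I_{ij}\cap T}|n_i-\xi_{ij}|^2\ge\int_\Sigma|\nabla_\Gamma\varphi|^2 .
\end{equation}
In $T$ we have $\rho_i=\max\{-t,0\}$, $\rho_j=\max\{t,0\}$, and $f_i-f_j=-a(y)t+o(t)$
uniformly in $y$. We integrate along the segments. Those over $\Sigma\setminus\Sigma^g$
contribute $O(\e^2\delta^2)$, and so
\begin{gather}
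\delta^{-2}\Big(\int_{E_i\cap T}\rho_i+\int_{E_j\cap T}\rho_j\Big)\to\frac12\int_\Sigma\varphi^2,\label{t2}\\
\delta^{-2}\Big(\int_{E_i\cap\Om_j\cap T}(f_i-f_j)+\int_{E_j\cap\Om_i\cap T}(f_j-f_i)\Big)
\to\frac12\int_\Sigma a\varphi^2 .\label{t3}
\end{gather}
Next, let $V\in C^1(\overline T;\R^N)$ satisfy $V\cdot\nu=0$ and $\dive V=0$ on $\Sigma$. Then
$V(y+t\nu)\cdot\nu=-t\dive_\Gamma V(y)+o(t)$. Writing
$V\cdot n_i=\delta\,V\cdot\tau+(V\cdot\nu)(n_i\cdot\nu)$, we obtain from Claim~2
\begin{equation}\label{flux}
\delta^{-1}1_{\Sigma^g}\,(V\cdot n_i)(x(y))\rightharpoonup-\dive_\Gamma(\varphi V)
\quad\hbox{weakly in }L^2(\Sigma).
\end{equation}
We apply this to $V=\sigma_i$ and multiply by $\omega$. Since $(I_{ij}\cap T)\setminus I^g$
contributes $O(\e\delta^2)$ to the next integral,
\begin{equation}\label{t4}
-\delta^{-2}\int_{I_{ij}\cap T}w_i\,\sigma_i\cdot n_i\to\int_\Sigma w^+\dive_\Gamma(\varphi\nabla u^+).
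\end{equation}
Exchanging $i$ and $j$ changes $\varphi$ into $-\varphi$ and gives the term with $w^-$ in
(\ref{Q}).

By a diagonal argument, $\varphi=\varphi_{ij}$ is defined on all of $\Gamma_{ij}\cap\Om'$. It
vanishes a.e.\ outside $K$, and we extend it by $0$. The bounds on $\varphi$ given by
(\ref{t1}) and (\ref{t2}) do not depend on $\Sigma$, so $\varphi_{ij}\in H^1(\Gamma_{ij})$.
Together with (\ref{wconv}), this proves (\ref{c1}).

\step4{There is no concentration at the junctions.}
\noindent Here $N=2$. Let $p=0\in\Om'$ be a junction of $\Om_1,\Om_2,\Om_3$, and let $B_r$ be
the disc of radius $r$ centred at $0$. We shall prove that, for small $r$,
\begin{equation}\label{noconc}
\limsup_k\ \delta^{-2}\Big(\int_{E_i\cap B_r}\rho_i+\int_{I_{ij}\cap B_r}|w_i\,\sigma_i\cdot n_i|\Big)
\le Cr^{1/6}.
\end{equation}
We use (\ref{trace}) with $b=\zeta1_{E_i}$, where $\zeta$ is a cut-off function between $B_r$
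and $B_{2r}$, and then with $b=\min\{|w_i|,\lambda\delta\}^3$. Since
$\|w_i\|_{L^4}\le C\delta$ by (\ref{sob}), for all small $r$ and all $\lambda>0$ we get
\begin{equation}\label{weak}
\Hh(I\cap B_r)\le C(r+\delta^2),\qquad
\Hh(I_i\cap\{|w_i|>\lambda\delta\})\le C(\lambda^{-3}+\delta^2).
\end{equation}

\claim3{There are $r_0>0$ and $M>0$ such that, for large $k$,
$$|E_i\cap B_{r_0}\cap\{\rho_i>M\delta\}|+\Hh(I_i\cap B_{r_0}\cap\{\rho_i>M\delta\})\le C\delta^2 .$$}
Let $i=1$. Near $0$ we have $\Om_1=\{d_{12}>0,\ d_{13}>0\}$, and therefore
$$-d_{12}\le\rho_1\le C\max\{-d_{12},-d_{13},0\}.$$
By symmetry, it is enough to prove the estimate with $\{d_{12}<-M\delta\}$ in place of
$\{\rho_1>M\delta\}$.

We use coordinates $(s,t)\in(-r_1,r_1)^2$, where $t=d_{12}$ and $s$ is the arc-length of the
projection onto the prolonged arc, positive on $\Gamma_{12}$. Let $e$ be the unit vector in
the direction of increasing $s$. At the origin $\xi_{13}\cdot e=\sqrt3/2$, so we can fix
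$r_1$ so small that $\xi_{13}\cdot e\ge3/4$ in the whole square. Let $\ell_t$ be the
coordinate line at height $t$. We discard three sets of values $t<-\delta$.
\begin{itemize}
\item The values for which $\ell_t$ meets $Z$. They have measure at most $C\delta^2$.
\item The values for which $\ell_t$ meets $I_{12}$. The tangential derivative of $d_{12}$ along
$I_{12}$ is bounded by $|n_1-\nabla d_{12}|\le|n_1-\xi_{12}|+C\rho_{12}$. By the area formula,
(\ref{tr2}), and (\ref{weak}), these values have measure at most $C\delta$.
\item The values for which almost all of $\ell_t\cap\{s>r_1/2\}$ lies in $E_1$. Since
$\rho_1\ge\delta$ on $\ell_t$ and $\int_{E_1}\rho_1\le C\delta^2$, they have measure at most
$C\delta$.
\end{itemize}
If $M$ is large, a subset of $(-M\delta,-\delta)$ of positive measure remains. We choose $t_*$
in it so that the slicing theorem applies to $\ell_{t_*}$ and both traces of $1_{E_1}$ on
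$\ell_{t_*}$ coincide with the slice. This slice jumps only at points of $I_{13}\setminus Z$,
where $n_1\cdot e\ge1/4$, so it is nondecreasing in $s$. As it is not identically $1$ for
$s>r_1/2$, it vanishes for $s<r_1/2$.

Consequently, inside $B_{r_1/4}$ the reduced boundary of $E':=E_1\cap\{t<t_*\}$ is
$\partial^*E_1\cap\{t<t_*\}$. We may thus apply (\ref{trace}) to $1_{E'}$ times a cut-off
function, and we obtain
$$\Per(E';B_{r/2})\le C|E'\cap B_r|+C\delta^2\qquad\hbox{for }r=r_1/4\hbox{ and }r=r_1/8 .$$
We have $|E'\cap B_{r_1/4}|\le\delta^{-1}\int_{E_1}\rho_1\le C\delta$, so the first choice of $r$
gives $\Per(E';B_{r_1/8})\le C\delta$. By the relative isoperimetric inequality,
$|E'\cap B_{r_1/8}|\le C\delta^2$. The second choice of $r$ now gives
$\Per(E';B_{r_1/16})\le C\delta^2$, and the claim holds with $r_0=r_1/16$.

\medskip
Let $r<r_0$. By Claim~3,
$$\int_{E_i\cap B_r}\rho_i\le M\delta\,|B_r\cap\{0<\rho_i\le M\delta\}|+C\e\delta^2
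\le C(r+\delta+\e)\,\delta^2 ,$$
which settles the first term in (\ref{noconc}). For the second one, Lemma~\ref{fields}(d) and
(\ref{tr2}) give
$$\int_{I_{ij}\cap B_r}|w_i|\,|\sigma_i|\,|n_i-\xi_{ij}|\le Cr^{1/2}\delta^2 .$$
It remains to integrate $q:=\delta^{-2}|w_i\,\sigma_i\cdot\xi_{ij}|$. Since
$\sigma_i\cdot\xi_{ij}=0$ on $\Gamma_{ij}$, Lemma~\ref{fields}(d) implies
$|\sigma_i\cdot\xi_{ij}|\le C\rho_{ij}|x|^{-1/2}$: use the bound on $\sigma_i$ if
$\rho_{ij}\ge|x|/2$, and the mean value theorem otherwise. By Claim~3, $\rho_{ij}\le C\delta$ on
$I_{ij}\cap B_r$ outside a set of measure $C\delta^2$. Outside that set, we have
$q\le C\lambda$ wherever $|w_i|\le\lambda^{2/5}\delta$ and $|x|\ge\lambda^{-6/5}$. Hence, by
(\ref{weak}),
$$\Hh(I_{ij}\cap B_r\cap\{q>C\lambda\})\le C\min\{r,\lambda^{-6/5}\}+C\delta^2 .$$
Since $q\le C\e/\delta^2$, integration in $\lambda$ gives
$\int_{I_{ij}\cap B_r}q\le Cr^{1/6}+C\e$. This proves (\ref{noconc}).

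\step5{The function $\varphi$ satisfies (\ref{kirch}).}
\noindent We keep the notation of Step~4, and sums run over $(i,j)=(1,2),(2,3),(3,1)$. In the
chart $(d_{12},d_{23})$ the third arc lies on a curve $d_{23}=-\alpha(d_{12})$, with
$\alpha\in C^2$, $\alpha(0)=0$, and $\alpha'(0)=1$. The $C^2$ functions
$$g_{12}:=\alpha(d_{12}),\qquad g_{23}:=d_{23},\qquad g_{31}:=-g_{12}-g_{23}$$
satisfy $g_{ij}=0$ on $\Gamma_{ij}$ and $\nabla g_{ij}(0)=\nu_{ij}(0)$. As their sum is zero, we
can write $g_{ij}=g_i-g_j$ with $g_i\in C^2$. Let $\zeta$ be a cut-off function with small
support, equal to $1$ near $0$, and let $V_{ij}:=\nabla^\perp(\zeta g_{ij})$. This field is
divergence free and tangent to $\Gamma_{ij}$. The flux of $\nabla^\perp(\zeta g_i)$ through
$\partial^*E_i$ vanishes for each $i$, and $\Per(A)\le C\delta^2$. Therefore
$$\sum\int_{I_{ij}}V_{ij}\cdot n_i=O(\delta^2).$$
We have $|V_{ij}\cdot n_i|\le C(|n_i-\xi_{ij}|+\rho_{ij})$. By (\ref{tr2}) and (\ref{weak}), any
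part of $I_{ij}\cap B_r$ contributes at most $C(r+\delta^2)^{1/2}\delta$. For large $k$, the rest
of $I_{ij}\cap{\rm supp}\,\zeta$ lies in a tube as in Step~3, where Claim~1 and (\ref{flux})
apply. We divide by $\delta$, let $k\to\infty$, and then let $r\to0$. We find
$$0=-\sum\int_{\Gamma_{ij}}\dive_\Gamma(\varphi_{ij}V_{ij})
=\sum\varphi_{ij}(0)\ \nu_{ij}(0)^\perp\cdot t_{ij},$$
where $t_{ij}$ is the unit tangent to $\Gamma_{ij}$ at $0$ pointing along the arc. By rotational
symmetry, the three factors $\nu_{ij}(0)^\perp\cdot t_{ij}$ are all equal to $1$ or all equal to
$-1$. Hence $\varphi\in{\cal V}(K)$.

\step6{Proof of (\ref{c2}).}
\noindent Let $P_r$ be the $r$-neighbourhood of the finite set $P\cap K_1$. The integrands of
$L_1$, $L_2$, and $\int_{E_i}\rho_i$ vanish outside $K_1$, and those associated with the pair
$i,j$ are supported in $\{\rho_{ij}\le C\e\}$. For fixed $r$ and large $k$, they are therefore
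supported in the union of $P_r$ and finitely many disjoint tubes. In the tubes we use
(\ref{t2}), (\ref{t3}), and (\ref{t4}). In the remaining part of $P_r$ we use (\ref{noconc}),
together with $|f_i-f_j|\le C\rho_i$ on $E_i\cap\Om_j$. Letting $r\to0$ and recalling
(\ref{wconv}), we obtain (\ref{c2}) with $L_1+L_2$ in place of $L$. Finally, by
Lemma~\ref{fields}(c),
$$|L_3|\le C\delta\Big(C_r\,\e\,\delta^2+\sum_i\int_{E_i\cap P_r}\rho_i\Big)^{1/2},$$
so that $L_3/\delta^2\to0$ by (\ref{noconc}). \qed

\begin{lemma}\label{suff}
Let $K\subset\Om$ be compact. If $Q>0$ on $({\cal W}(K)\times{\cal V}(K))\setminus\{0\}$, then $u$
is a quadratic local minimizer in a neighbourhood of $K$.
\end{lemma}

\pf Choose $\Om'\supset K$. If the conclusion fails, then for every large $k$ there is a
competitor $v_k$, equal to $u$ outside $K_k:=\{\dist(\cdot,K)\le1/k\}$, such that
$\Lambda_0(v_k)<1/k$ and
\begin{equation}\label{contra}
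F(v_k)-F(u)<\Lambda(v_k)^2/k .
\end{equation}
In particular $v_k\ne u$. Since $\Lambda(v_k)^2\le C(1+F(v_k))$, we have
$\limsup F(v_k)\le F(u)$. By Lemma~\ref{cut}, along a subsequence $v_k$ has an
$\e_k$-decomposition in $K_k$, with $\e_k\to0$.

Let $\delta_k:={\cal E}_k^{1/2}$, which is positive by (\ref{dist}). From (\ref{dec1}),
Lemma~\ref{fields}, and $\Hh(I)\le F(v_k)$, we get $Y_k\le C\e_k$ and
$|L_k|\le C\e_k+C(\e_kG_k)^{1/2}$. Then (\ref{lower}) shows that $\delta_k\to0$. By
(\ref{contra}), (\ref{dist}), and (\ref{lower}),
\begin{equation}\label{neg}
\limsup_k\ \delta_k^{-2}\big(G_k+\tfrac13X_k+L_k\big)\le0 .
\end{equation}
Hence the pair given by Proposition~\ref{compact} satisfies $Q(w,\varphi)\le0$, and so it is
zero. Now (\ref{c2}) gives $L_k/\delta_k^2\to0$ and $Y_k/\delta_k^2\to0$. Thus
$(G_k+X_k)/\delta_k^2\to1$, which contradicts (\ref{neg}). \qed

\begin{lemma}\label{nec}
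Let $U\Subset\Om'$ be open, $c\ge0$, and $\eta>0$. Assume that {\rm (\ref{growth})} holds for all
competitors in $U$ with $\Lambda_0(v)<\eta$. Then, for every compact set $K\subset U$ and every
$(w,\varphi)\in{\cal W}(K)\times{\cal V}(K)$,
\begin{equation}\label{Qpos}
Q(w,\varphi)\ge c\,\e_0^2\Big(\int_\Om|w|+\int_\Gamma|\varphi|\Big)^2 .
\end{equation}
\end{lemma}

\pf Suppose first that $\varphi=V\cdot\nu$ with $V\in C_c^\infty(U;\R^N)$, and that $w=\hat w_i$
in $\Om_i$ with $\hat w_i\in C^1_c(U)$. For small $t>0$ let $\Phi_t:={\rm id}+tV$,
$E_i:=\Phi_t(\Om_i\cap\Om')$, and $v_t:=u_i+t\hat w_i$ in $E_i$. With $A=\emptyset$, this is a
$Ct$-decomposition of $v_t$ in $\overline U$, and $X=0$.

On $\Gamma_{ij}$ the function $t^{-1}(n_i-\xi_{ij})\circ\Phi_t$ is uniformly bounded and converges
pointwise to $-(D_\Gamma V)^T\nu-\BB V=-\nabla_\Gamma\varphi$. It follows that $G/t^2\to G_0$ and
${\cal E}\le Ct^2$. We apply Proposition~\ref{compact} with $\delta=t$. The limits of $w_i/t$ and
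$h/t$ constructed in its proof are the given $w$ and $\varphi$. So, by the last assertion of
Lemma~\ref{expand},
$$F(v_t)-F(u)=t^2Q(w,\varphi)+o(t^2).$$
On $E_i\cap\Om_i$ we have $|v_t-u|=t|w|$. On $\bigcup_i(E_i\setminus\Om_i)$, whose measure is at
least $t\int_\Gamma|\varphi|-o(t)$, we have $|v_t-u|\ge\e_0$. Since $\Lambda_0(v_t)\to0$,
(\ref{growth}) gives (\ref{Qpos}).

The general case follows by density and by the continuity of $Q$. For $w$, we use that the
chambers have locally Lipschitz boundary in $\Om$. For $\varphi$, by (\ref{kirch}) we can subtract
a function $V\cdot\nu$ so that the remainder vanishes at the junctions. This remainder is an $H^1$
limit of smooth functions with compact support in $(\Gamma\cap U)\setminus P$, and these have the
form $V\cdot\nu$. \qed

\noindent{\sc Proof of Theorem \ref{main}.} Since $K\subset\Gamma$, we have ${\cal W}(K)=\{0\}$.
Moreover $Q(0,\varphi)=\frac12J(\varphi)$. If (A) holds, Lemma~\ref{suff} provides $U$, $c$, and
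$\eta$. As $|K|=0$, we can shrink $U$ so that $|U|<\eta$. Then every competitor in $U$ satisfies
$\Lambda_0(v)<\eta$, and (B) follows. Conversely, (B) implies (A) by Lemma~\ref{nec}, and it
clearly implies (C).

Assume now (C) and $K\cap P=\emptyset$. We may suppose that the neighbourhood $U$ does not meet
$P$. By Lemma~\ref{nec} with $c=0$, the forms $Q$ and $J$ are nonnegative on functions with
compact support in $U$. Suppose that $J(\varphi)=0$ for some nonzero $\varphi\in{\cal V}(K)$. Then
$|\varphi|$ minimizes $J$, and so it solves $-\Delta_\Gamma|\varphi|+a|\varphi|=0$ in
$\Gamma\cap U$. By the strong maximum principle, it is positive on a component $\Sigma$ of
$\Gamma\cap U$. This component is closed in $U$ and contained in $K$, so it is a compact
hypersurface without boundary.

The function $\psi:=|\varphi|1_\Sigma$ satisfies $J(\psi)=0$. Since $Q(sw,\psi)\ge0$ for all
$s\in\R$ and all $w$ with compact support in $U$, the term linear in $s$ vanishes. This means that
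$\dive_\Gamma(\psi\nabla u^\pm)=0$ on $\Sigma$. Multiplying by $u^\pm$ and integrating, we get
$\nabla u^\pm=0$ on $\Sigma$. By iii), $\Sigma$ is then a compact minimal hypersurface of $\R^N$
without boundary, which is impossible. Hence (A) holds. \qed

\section{The local minimality in large domains}

When $K$ has positive measure, the positivity of $J$ is no longer sufficient. For the function
equal to $x$ for $y>0$ and to $-x$ for $y<0$, in the half-plane $\{x>0\}$, we have $a=0$. Yet this
function is not even a graph-minimizer in a large rectangle \cite[Proposition 4.1]{MM}.
Theorem~\ref{second} shows that the coupling term in (\ref{Q}) is the only further obstruction.

\subsection{Proof of Theorem \ref{second}}

The sufficiency is Lemma~\ref{suff}. Conversely, if $u$ is a quadratic local minimizer in a
neighbourhood of $K$, then Lemma~\ref{nec} applies with $c>0$, and (\ref{Qpos}) shows that $Q$ is
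positive on every nonzero pair. \qed

The exponent $2$ in (\ref{growth}) cannot be lowered in either theorem. Indeed, for a nonzero pair
the competitors $v_t$ of Lemma~\ref{nec} satisfy $F(v_t)-F(u)=O(t^2)$, while $\Lambda(v_t)$ is at
least of order $t$.

\subsection{Some properties of $J$}

\noindent{\sc Proof of Corollary \ref{cor}.} If $K$ is a point, then ${\cal V}(K)=\{0\}$ and (A)
holds trivially.

Let $N=2$ and let $\kappa$ be the curvature of $\Gamma$. By iii),
$$a=2\kappa\,(|\nabla u^+|^2-|\nabla u^-|^2)-\kappa^2=\kappa^2 ,$$
so that $J\ge0$. Suppose that $J(\varphi)=0$ for a nonzero $\varphi\in{\cal V}(K)$. Then $\varphi$
is constant on each component of $\Gamma\setminus P$. A component on which $\varphi\ne0$ is
straight and contained in $K$, so it is a segment joining two junctions. There are finitely many
such segments, and by (\ref{kirch}) each endpoint of one of them is an endpoint of another. Hence
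$K$ contains a closed polygon. \qed

We conclude with three examples.
\begin{itemize}
\item In the three sectors $2\pi i/3<\theta<2\pi(i+1)/3$ of the plane, let
$u=c_i+r^{3/2}\cos\frac32\theta$, with distinct constants $c_0,c_1,c_2$. This is a regular critical
point near the origin, and it is the case left out in \cite{M}. By Corollary~\ref{cor}, it is the
unique Dirichlet minimizer in a small disc.
\item Let $\Gamma$ consist of the boundary $K$ of a regular hexagon and of the six radial
half-lines going outwards from its vertices, and let $u$ take seven distinct constant values.
Dilating the hexagon does not change the energy. So (B) fails, and polygons cannot be allowed in
Corollary~\ref{cor}.
\item As observed in \cite{CMM}, for $N\ge3$ the second variation may fail to be positive in every
tubular neighbourhood. For instance, let $u$ be equal to $0$ and $1$ on the two sides of a catenoid
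in $\R^3$. Then $J$ is the second variation of the area, which takes negative values on
${\cal V}(K)$ if $K$ is a large portion of the catenoid. By Theorem~\ref{main}, $u$ is a Dirichlet
minimizer in no neighbourhood of $K$. Thus condition (A) cannot be omitted when the theorem of
\cite{MM} is extended to higher dimensions.
\end{itemize}

\end{document}
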